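\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\co}[1]{\langle #1\rangle}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Gaussian partial fractions]{Gaussian partial fractions and Kac--Wakimoto characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
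\subjclass[2020]{11F22, 11F37, 11F50, 17B67}

\begin{abstract}
We give a short proof of the theorem of Bringmann and Folsom that the Kac--Wakimoto characters of $s\ell(m|n)^\wedge$, for even $m>n\geq 2$, are almost mock modular forms of weight $0$ and depth $n/2$. We remove the poles of the generating function with Gaussian lattice sums of the kind introduced by Eguchi and Sugawara. The raising operators then come from an integration by parts, and the shadow from the Fourier transform of a Gaussian. No Appell--Lerch sums are used.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{Intro}

Modular forms and infinite-dimensional Lie algebras are closely linked. By work of Kac and Peterson \cite{KP}, for instance, the normalized characters of integrable highest weight modules over an affine Lie algebra are modular functions. For affine Lie superalgebras this fails in general. The failure is often explained by the mock theta functions of Zwegers \cite{Zw} and the harmonic weak Maass forms of Bruinier and Funke \cite{BrF}.

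A basic example is given by the irreducible $s\ell(m|n)^\wedge$-modules $L_{m,n}(\Lambda_{(\ell)})$, $\ell\in\Z$. Put $q:=e^{2\pi i\tau}$ with $\tau\in\mathbb H$, and $\zeta:=e^{2\pi iz}$. The formula of Kac and Wakimoto \cite{KW}, specialized as in \cite{BF}, reads
\begin{equation}\label{trace}
\tr_{L_{m,n}(\Lambda_{(\ell)})}q^{L_0}=\ch F_\ell\cdot\prod_{k\geq1}\left(1-q^k\right),
\end{equation}
where, for $|q|^{\frac12}<|\zeta|<|q|^{-\frac12}$,
\begin{equation}\label{genfn}
\ch F=\sum_{\ell\in\Z}\ch F_\ell\,\zeta^\ell:=\prod_{k\geq1}
\frac{\big(1+\zeta q^{k-\frac12}\big)^m\big(1+\zeta^{-1}q^{k-\frac12}\big)^m}
{\big(1-\zeta q^{k-\frac12}\big)^n\big(1-\zeta^{-1}q^{k-\frac12}\big)^n}.
\end{equation}
Kac asked for the modular properties of these characters. Bringmann and Ono \cite{BO} settled the case $n=1$. For larger $n$, Bringmann and Folsom \cite{BF} introduced \emph{almost harmonic Maass forms}, whose holomorphic parts are called \emph{almost mock modular forms} (see \S\ref{autosec}). Their main theorem states that for even $m>n\geq2$ the characters \eqref{trace} are almost mock modular forms of weight $0$ and depth $\frac n2$, up to a power of $q$ and finitely many additional terms arising from residues.

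The proof in \cite{BF} has three stages. First, following Dabholkar, Murthy, and Zagier \cite{DMZ}, an infinite sum of residues is rearranged into derivatives of an Appell--Lerch sum. Second, Zwegers's transformation laws for two families of completed Appell--Lerch sums \cite{Zw} supply the modularity and a harmonic weak Maass form. Third, a heat equation from \cite{BZ} and a combinatorial identity turn derivatives in an auxiliary elliptic variable into raising operators. Olivetto \cite{Ol} extended this method to meromorphic Jacobi forms with poles at arbitrary torsion points.

Here we give a proof that needs none of these stages. The only transformation laws we quote are the classical ones for theta functions and for Dedekind's $\eta$-function. We also make the power of $q$ and the additional terms explicit. Throughout, $m>n\geq2$ are even, $M:=\frac{m-n}{2}$, and
\begin{equation}\label{TW}
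T_\ell(\tau):=q^{-\frac{\ell^2}{4M}-\frac{2M-1}{24}}\tr_{L_{m,n}(\Lambda_{(\ell)})}q^{L_0},
\qquad
W_\ell(\tau):=\sum_{\substack{0<\nu\leq|\ell|-M\\ \nu\equiv|\ell|-M\ (\mathrm{mod}\ 2M)}}\nu\,q^{-\frac{\nu^2}{4M}}.
\end{equation}
The sum $W_\ell$ is finite, and it is empty for $|\ell|\leq M$. We write $R_\kappa^j$ for the iterated Maass raising operator.

\begin{theorem}[Bringmann--Folsom]\label{Mainthm}
Up to a power of $q$ and finitely many additional terms, the characters $\tr_{L_{m,n}(\Lambda_{(\ell)})}q^{L_0}$ are almost mock modular forms of weight $0$ and depth $\frac n2$. More precisely, for every $\ell\in\Z$ there is an almost harmonic Maass form
\begin{equation}\label{main1}
\widehat T_\ell=g_0+\sum_{j=1}^{n/2}g_j\,R_{\frac32}^{j-1}(g)
\end{equation}
of weight $0$ and depth $\frac n2$ on $\Gamma(24M)$ such that
\begin{equation}\label{main2}
T_\ell=g_0+\sum_{j=1}^{n/2}g_j\,R_{\frac32}^{j-1}\left(g^++W_\ell\right).
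\end{equation}
Here $g_0,\dots,g_{n/2}$ are almost holomorphic modular forms, $g_{n/2}$ has no zeros, and $g$ is a harmonic weak Maass form of weight $\frac32$ with holomorphic part $g^+$ and shadow
\[
\frac{\sqrt M}{4\pi}\sum_{\nu\equiv\ell+M\ (\mathrm{mod}\ 2M)}q^{\frac{\nu^2}{4M}}.
\]
\end{theorem}

\begin{remark}
For $|\ell|\leq M$, the function $T_\ell$ is exactly the holomorphic part of $\widehat T_\ell$. For other $\ell$, the contribution of $W_\ell$ is the finite sum of residues that is set aside in \cite{BF} (see the end of \S\ref{KWMod}).
\end{remark}

The proof starts from the fact that, with $v:=\im(\tau)$, the elementary function
\[
(2\pi iz)^{-k}e^{-\frac{\pi Mz^2}{v}}
\]
obeys the modular transformation law of a Jacobi form of weight $k$ and index $M$. Summing its translates over the period lattice gives a function $P_k$ which also obeys the elliptic law and is still meromorphic in $z$. Subtracting multiples of $P_2,P_4,\dots,P_n$ from the normalized generating function removes its poles, so the Fourier coefficients of the difference are modular. All that remains is to find the Fourier coefficients of $P_k$, and these unfold to integrals over a line.

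The series $P_1$ is due to Eguchi and Sugawara \cite{ES}. They observed that its modularity is manifest and identified it, up to sign, with a completed Appell--Lerch sum of Zwegers. We do not use that identification. Similar Gaussian series for the Weierstrass and Kronecker functions appear in earlier work of Polishchuk \cite{Po}. The strategy of removing the poles and expanding the remainder in theta functions is that of \cite[Chapter 3]{Zw} and \cite{DMZ}, and the modified Laurent coefficients $D_{2j}$ below are those of \cite{BF}. Our contribution is to use the whole family $P_k$ as a system of partial fractions and to compute its Fourier coefficients directly (Proposition \ref{coeffprop}). This treats poles of all orders at once, and it also produces the form $g$.

In \S\ref{autosec} we collect definitions and classical facts. Theorem \ref{Mainthm} is proved in \S\ref{KWMod}, and \S\ref{examplesec} illustrates it for $n=2$ and $n=4$.

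\section{Automorphic Forms}\label{autosec}

We write $\tau=u+iv$, $e(w):=e^{2\pi iw}$, $\gamma=\sm abcd$, and $\Gamma:=\Gamma(24M)$. A bound $O(e^{Cv})$ is meant to hold for some constant $C$ and all $v\geq1$, uniformly in the remaining variables.

\subsection{Weak Maass forms}
For $\kappa\in\frac12\Z$ put $f|_\kappa\gamma(\tau):=(c\tau+d)^{-\kappa}f(\gamma\tau)$, using the principal branch. Let $\cA_\kappa$ be the space of smooth functions $f$ on $\mathbb H$ such that
\[
f|_\kappa\gamma=\leg cd^{2\kappa}f\quad(\gamma\in\Gamma),
\qquad
f|_\kappa\gamma=O\big(e^{Cv}\big)\quad(\gamma\in\SL_2(\Z)).
\]
These are the usual conditions of modularity with trivial character and of at most linear exponential growth at the cusps. Clearly $\cA_\kappa\cA_{\kappa'}\subseteq\cA_{\kappa+\kappa'}$. We use the operators
\[
\xi_\kappa(f):=2iv^\kappa\,\overline{\frac{\partial f}{\partial\overline\tau}},\qquad
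R_\kappa:=2i\frac{\partial}{\partial\tau}+\frac\kappa v,\qquad
R_\kappa^j:=R_{\kappa+2j-2}\circ\dots\circ R_{\kappa+2}\circ R_\kappa,
\]
where $R_\kappa^0$ is the identity.

A \emph{harmonic weak Maass form} of weight $\kappa$ is a function $g\in\cA_\kappa$ annihilated by the hyperbolic Laplacian $\Delta_\kappa=-\xi_{2-\kappa}\circ\xi_\kappa$. Equivalently, its \emph{shadow} $\xi_\kappa(g)$ is holomorphic. The Fourier expansion of $g$ splits into a holomorphic part $g^+$ and a non-holomorphic part $g^-$ \cite[\S3]{BrF}. We only need the case in which $\kappa=\frac32$ and the shadow has the shape $\sum_{\alpha\geq0}a(\alpha)q^\alpha$. Then
\begin{equation}\label{gminus}
g^-(\tau)=-\sum_{\alpha\geq0}\overline{a(\alpha)}\,q^{-\alpha}\int_v^\infty t^{-\frac32}e^{-4\pi\alpha t}\,dt.
\end{equation}
Raising commutes with the slash operators, and the Fourier expansions of $g$ at the cusps may be differentiated termwise. Hence $R_\kappa^j(g)\in\cA_{\kappa+2j}$ for every harmonic weak Maass form $g$ of weight $\kappa$.

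\subsection{Almost harmonic Maass forms}
An \emph{almost holomorphic modular form} of weight $\kappa$ is an element of $\cA_\kappa$ which is a polynomial in $1/v$ with holomorphic coefficients. This is the notion of Kaneko and Zagier \cite{KZ}, except that, as in \cite{BF}, the growth condition permits the coefficients to have poles at the cusps.

\begin{definition}[\cite{BF}]
An almost harmonic Maass form of weight $\kappa$ and depth $s$ is a function in $\cA_\kappa$ of the shape
\[
g_0+\sum_{j=1}^sg_j\,R_{\kappa'}^{j-1}(g).
\]
Here $g$ is a harmonic weak Maass form of some weight $\kappa'$, and the $g_j$ are almost holomorphic modular forms, of weight $\kappa$ for $j=0$ and of weight $\kappa-\kappa'+2-2j$ for $j\geq1$.
\end{definition}

Its \emph{holomorphic part} is obtained by replacing $g$ by $g^+$ and taking the constant term in $1/v$. Such holomorphic parts are the \emph{almost mock modular forms}.

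\begin{remark}
In \cite{BF} the first summand is written as the term $j=0$ of the sum, with the convention $R^{-1}(g):=1$. We list its weight separately, since the transformation law forces it to be $\kappa$.
\end{remark}

\subsection{Jacobi forms and theta decompositions}
For a function $\Phi(z;\tau)$ and $\lambda,\mu\in\Z$, set
\begin{align*}
\Phi|_{\kappa,N}\gamma\,(z;\tau)&:=(c\tau+d)^{-\kappa}e\left(-\frac{Ncz^2}{c\tau+d}\right)\Phi\left(\frac z{c\tau+d};\gamma\tau\right),\\
\Phi|[\lambda,\mu]\,(z;\tau)&:=q^{M\lambda^2}\zeta^{2M\lambda}\Phi(z+\lambda\tau+\mu;\tau).
\end{align*}
We abbreviate $|_{\kappa,M}$ to $|_\kappa$ and often suppress $\tau$. For $k\in\Z$ and $X,Y\in\Z^2$ one has the formal identities \cite[\S1]{EZ}
\begin{equation}\label{group}
(\Phi|X)|Y=\Phi|(X+Y),\qquad(\Phi|X)|_k\gamma=(\Phi|_k\gamma)|(X\gamma).
\end{equation}
For $N\in\mathbb N$ and $r\in\Z$ let
\[
\vartheta_{N,r}(z;\tau):=\sum_{\nu\equiv r\ (\mathrm{mod}\ 2N)}q^{\frac{\nu^2}{4N}}\zeta^\nu.
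\]
Dedekind's and Jacobi's functions are
\begin{align*}
\eta(\tau)&:=q^{\frac1{24}}\prod_{k\geq1}\big(1-q^k\big)=\vartheta_{6,1}(0)-\vartheta_{6,5}(0),\\
\vartheta(z)&:=-iq^{\frac18}\zeta^{-\frac12}\prod_{k\geq1}\big(1-q^k\big)\big(1-\zeta q^{k-1}\big)\big(1-\zeta^{-1}q^k\big)
=i\vartheta_{2,1}\left(\tfrac z2\right)-i\vartheta_{2,3}\left(\tfrac z2\right).
\end{align*}
It follows that $\vartheta(z+\frac12)=-\vartheta_{2,1}(\frac z2)-\vartheta_{2,3}(\frac z2)$, that $\vartheta'(0)=-2\pi\eta^3$, and that $\vartheta(\frac12)=-2\eta(2\tau)^2/\eta(\tau)$. We quote the following classical laws (see \cite[\S5]{EZ}, \cite[\S2]{Sh}, and \cite{Rad}).

\begin{lemma}\label{classical}
Let $\gamma\in\SL_2(\Z)$ and $\lambda,\mu\in\Z$.
\begin{enumerate}
\item The operator $|_{\frac12,N}\gamma$ acts on the vector $(\vartheta_{N,r})_{r\ (\mathrm{mod}\ 2N)}$ by a constant invertible matrix. For $\gamma\in\Gamma(4N)$ this matrix is the scalar $\leg cd$.
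\item The functions $\eta|_{\frac12}\gamma$ and $\vartheta|_{\frac12,\frac12}\gamma$ are nonzero constant multiples of $\eta$ and $\vartheta$, respectively.
\item We have $\vartheta(z+\lambda\tau+\mu)=(-1)^{\lambda+\mu}q^{-\frac{\lambda^2}2}\zeta^{-\lambda}\vartheta(z)$.
\end{enumerate}
\end{lemma}

In particular, $\eta$, $\vartheta(z)$, and $\vartheta(z+\frac12)$ all have multiplier $\leg cd$ on $\Gamma$, and $\eta^{\pm1}\in\cA_{\pm\frac12}$.

For $k\in\Z$, let $\cJ_k$ be the space of functions $\Phi(z;\tau)$ that are meromorphic in $z$, are smooth in $(z,\tau)$ where $z\notin\Z\tau+\Z$, and satisfy the following two conditions.
\begin{enumerate}
\item[(J1)] We have $\Phi|X=\Phi$ for all $X\in\Z^2$, and $\Phi|_k\gamma=\Phi$ for all $\gamma\in\Gamma$.
\item[(J2)] For each $\gamma\in\SL_2(\Z)$ we have $\Phi|_k\gamma=O(e^{Cv})$ on the line $\im(z)=-\frac v2$.
\end{enumerate}
Note that $\cA_{k'}\cJ_k\subseteq\cJ_{k+k'}$ for $k'\in\Z$. The normalized Fourier coefficients of $\Phi$ on this line are
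\begin{equation}\label{coeff}
\co\Phi_r(\tau):=q^{-\frac{r^2}{4M}}\int_{-\frac\tau2}^{-\frac\tau2+1}\Phi(z;\tau)e(-rz)\,dz\qquad(r\in\Z).
\end{equation}
They are smooth, and they are holomorphic if $\Phi$ is holomorphic in $\tau$. The theta decomposition of Eichler and Zagier \cite[\S5]{EZ} does not require holomorphy in $\tau$, as we now recall.

\begin{lemma}\label{thetadec}
If $\Phi\in\cJ_k$ has no pole at $z=0$, then $\co\Phi_r$ lies in $\cA_{k-\frac12}$ and depends only on $r$ modulo $2M$.
\end{lemma}

\begin{proof}
By (J1), the function $\Phi$ is entire and $1$-periodic in $z$, so $\Phi=\sum_{r\in\Z}\co\Phi_rq^{\frac{r^2}{4M}}\zeta^r$. Invariance under $[1,0]$ gives $\co\Phi_{r+2M}=\co\Phi_r$. Thus, for every $\gamma\in\SL_2(\Z)$,
\[
\Phi|_k\gamma=\sum_{r\ (\mathrm{mod}\ 2M)}\left(\co\Phi_r|_{k-\frac12}\gamma\right)\left(\vartheta_{M,r}|_{\frac12}\gamma\right).
\]
By Lemma \ref{classical} (1), the vectors $(\co{\Phi|_k\gamma}_r)_r$ and $(\co\Phi_r|_{k-\frac12}\gamma)_r$ therefore differ by a constant invertible matrix, which is $\leg cd$ for $\gamma\in\Gamma$. The transformation law now follows from (J1), and the growth condition from (J2).
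\end{proof}

\section{Automorphic properties of the characters}\label{KWMod}

\subsection{Preliminaries}
As in \cite{BF}, we work with the quotient
\[
\varphi(z;\tau):=\frac{\vartheta\left(z+\frac12\right)^m}{\vartheta(z)^n}.
\]
It is even in $z$, and its poles have order $n$ and lie on $\Z\tau+\Z$. The product for $\vartheta$ gives
\begin{equation}\label{shift}
\vartheta\left(z-\tfrac\tau2\right)=iq^{-\frac16}\zeta^{\frac12}\eta(\tau)\prod_{k\geq1}\big(1-\zeta q^{k-\frac12}\big)\big(1-\zeta^{-1}q^{k-\frac12}\big),
\end{equation}
so that $\varphi(z-\frac\tau2)=(-1)^{\frac n2}q^{-\frac M3}\zeta^M\eta^{2M}\ch F$. Comparing coefficients of $\zeta^{\ell+M}$, we obtain
\begin{equation}\label{Tphi}
T_\ell=(-1)^{\frac n2}\eta^{1-2M}\co\varphi_{\ell+M}.
\end{equation}

For $k\in\Z$ define
\[
\sigma_k(z;\tau):=(2\pi iz)^{-k}e^{-\frac{\pi Mz^2}v}.
\]
The identity $\frac{1}{(c\tau+d)^2\im(\gamma\tau)}=\frac1v-\frac{2ic}{c\tau+d}$ shows that
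\begin{equation}\label{seed}
\sigma_k|_k\gamma=\sigma_k\qquad(\gamma\in\SL_2(\Z)).
\end{equation}
We write the Laurent expansion of $e^{\frac{\pi Mz^2}v}\varphi$ at $z=0$ in the form
\begin{equation}\label{Laurent}
\varphi(z;\tau)=\sum_{j\leq n/2}D_{2j}(\tau)\sigma_{2j}(z;\tau).
\end{equation}
The leading coefficient is the eta quotient
\begin{equation}\label{Dn}
D_n(\tau)=\frac{(2\pi i)^n\vartheta\left(\frac12\right)^m}{\vartheta'(0)^n}=(-1)^{\frac n2}2^m\frac{\eta(2\tau)^{2m}}{\eta(\tau)^{m+3n}}.
\end{equation}

\begin{lemma}\label{philem}
We have $\varphi\in\cJ_M$, and $D_{2j}$ is an almost holomorphic modular form of weight $M-2j$.
\end{lemma}

\begin{proof}
Since $m$ and $n$ are even, Lemma \ref{classical} gives (J1). It also shows that for any $\gamma\in\SL_2(\Z)$ we have $\varphi|_M\gamma=\Theta^m/\vartheta^n$, where $\Theta$ is a constant linear combination of the $\vartheta_{2,r}(\frac z2)$. On the line $\im(z)=-\frac v2$, the function $\Theta$ is $O(e^{Cv})$ by its series, and so is $1/\vartheta$ by \eqref{shift}. This is (J2).

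By \eqref{seed} and \eqref{Laurent},
\[
\frac{\Theta^m}{\vartheta^n}=\varphi|_M\gamma=\sum_{j\leq n/2}\left(D_{2j}|_{M-2j}\gamma\right)\sigma_{2j}.
\]
For $\gamma\in\Gamma$ this gives $D_{2j}|_{M-2j}\gamma=D_{2j}$. For any $\gamma$, it expresses $D_{2j}|_{M-2j}\gamma$ as a polynomial in $1/v$, in $\eta^{-3}$, and in the Taylor coefficients of $\Theta$ and $\vartheta$ at $z=0$. Such an expression is a polynomial in $1/v$ with holomorphic coefficients, and it is $O(e^{Cv})$.
\end{proof}

\subsection{Gaussian partial fractions}
For $k\geq1$ we define
\begin{equation}\label{Pk}
P_k(z;\tau):=\sum_{X\in\Z^2}\sigma_k|X=\sum_{\lambda,\mu\in\Z}q^{M\lambda^2}\zeta^{2M\lambda}\sigma_k(z+\lambda\tau+\mu;\tau).
\end{equation}

\begin{lemma}\label{Plem}
We have $P_k\in\cJ_k$, and $P_k-\sigma_k$ has no pole at $z=0$.
\end{lemma}

\begin{proof}
With $w:=z+\lambda\tau+\mu$, the general term of \eqref{Pk} has absolute value
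\begin{equation}\label{absval}
e^{\frac{2\pi M\im(z)^2}v}\,|2\pi w|^{-k}e^{-\frac{\pi M|w|^2}v}.
\end{equation}
Differentiation only introduces factors of polynomial growth in $\lambda$ and $\mu$. Hence the series converges absolutely and locally uniformly, with all its derivatives, away from $z\in\Z\tau+\Z$. The same holds near $z=0$ once the term $\sigma_k$ is omitted.

By \eqref{group} and \eqref{seed}, the operators $|X$ and $|_k\gamma$ merely permute the terms, for all $X\in\Z^2$ and all $\gamma\in\SL_2(\Z)$. This proves (J1) and reduces (J2) to a bound for $P_k$ itself. If $\im(z)=-\frac v2$ and $v\geq1$, then $|w|\geq\frac12$, and summing \eqref{absval} gives $P_k=O(\sqrt v\,e^{\pi Mv/2})$.
\end{proof}

The next proposition contains the one real computation of the proof.

\begin{proposition}\label{coeffprop}
Let $\ell\in\Z$, $r:=\ell+M$, and $p_k:=\co{P_k}_r$. Then
\begin{gather}
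R_{k-\frac12}(p_k)=\frac{\pi k(k+1)}M\,p_{k+2},\label{raise}\\
p_2=W_\ell+\frac{\sqrt M}{4\pi}\sum_{\nu\equiv r\ (\mathrm{mod}\ 2M)}q^{-\frac{\nu^2}{4M}}\int_v^\infty t^{-\frac32}e^{-\frac{\pi\nu^2t}M}\,dt.\label{p2}
\end{gather}
\end{proposition}

\begin{proof}
We insert \eqref{Pk} into \eqref{coeff} and substitute $w=z+\lambda\tau+\mu$ and $\nu=r-2M\lambda$. Then
\[
q^{-\frac{r^2}{4M}+M\lambda^2}\zeta^{2M\lambda-r}=q^{-\frac{\nu^2}{4M}}e(-\nu w),
\]
and the sum over $\mu$ joins the segments of integration into the line $\im(w)=(\lambda-\frac12)v$. This line passes below the pole $w=0$ exactly when $\nu\geq r$. By Cauchy's theorem we may move it to the line $C_\nu$ given by $\R-i$ if $\nu\geq r$ and by $\R+i$ if $\nu<r$, which does not depend on $\tau$. Thus $p_k=\sum_{\nu\equiv r\ (\mathrm{mod}\ 2M)}I_{k,\nu}$, where
\[
I_{k,\nu}(\tau):=\int_{C_\nu}\frac{G_\nu(w;\tau)}{(2\pi iw)^k}\,dw,\qquad
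G_\nu(w;\tau):=q^{-\frac{\nu^2}{4M}}e^{-\frac{\pi Mw^2}v-2\pi i\nu w}.
\]
By the proof of Lemma \ref{Plem}, the sum over $\nu$ may be differentiated termwise.

To prove \eqref{raise}, we note that
\[
2i\frac{\partial G_\nu}{\partial\tau}=-\frac1{4\pi M}\frac{\partial^2G_\nu}{\partial w^2}-\frac wv\frac{\partial G_\nu}{\partial w}-\frac{G_\nu}{2v},
\]
because both sides equal $\big(\frac{\pi\nu^2}M+\frac{\pi Mw^2}{v^2}\big)G_\nu$. Dividing by $(2\pi iw)^k$ and integrating by parts along $C_\nu$ gives
\[
2i\frac{\partial I_{k,\nu}}{\partial\tau}=\frac{\pi k(k+1)}MI_{k+2,\nu}-\frac{k-1}vI_{k,\nu}-\frac1{2v}I_{k,\nu}.
\]
Summing over $\nu$ yields \eqref{raise}.

To prove \eqref{p2}, we write $I_{2,\nu}=q^{-\frac{\nu^2}{4M}}J_\nu(v)$. Differentiating with respect to $v$ cancels the double pole and leaves a Gaussian integral:
\[
J_\nu'(v)=-\frac M{4\pi v^2}\int_\R e^{-\frac{\pi Mw^2}v-2\pi i\nu w}\,dw=-\frac{\sqrt M}{4\pi}v^{-\frac32}e^{-\frac{\pi\nu^2v}M}.
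\]
Moreover, by dominated convergence,
\[
J_\nu(\infty)=\int_{C_\nu}\frac{e(-\nu w)}{(2\pi iw)^2}\,dw=
\begin{cases}|\nu|&\text{if }0<\nu<r\text{ or }r\leq\nu<0,\\0&\text{otherwise}.\end{cases}
\]
Here we closed the contour downwards for $\nu\geq0$ and upwards for $\nu<0$, the residue at $0$ being $-\frac{\nu}{2\pi i}$. Comparison with \eqref{TW} shows that $\sum_{\nu\equiv r\ (\mathrm{mod}\ 2M)}J_\nu(\infty)q^{-\frac{\nu^2}{4M}}=W_\ell$. Now \eqref{p2} follows from $J_\nu(v)=J_\nu(\infty)-\int_v^\infty J_\nu'(t)\,dt$.
\end{proof}

\subsection{The completed characters}

\begin{proof}[Proof of Theorem \ref{Mainthm}]
We keep the notation $r=\ell+M$ and $p_k=\co{P_k}_r$. By \eqref{Laurent} and Lemmas \ref{philem} and \ref{Plem}, the function
\[
\Phi:=\varphi-\sum_{j=1}^{n/2}D_{2j}P_{2j}
\]
lies in $\cJ_M$ and has no pole at $z=0$. By Lemma \ref{thetadec}, the function $\widehat T_\ell:=(-1)^{\frac n2}\eta^{1-2M}\co\Phi_r$ therefore lies in $\cA_0$. Iterating \eqref{raise} gives $p_{2j}=\frac{(M/\pi)^{j-1}}{(2j-1)!}R_{\frac32}^{j-1}(p_2)$. Together with \eqref{Tphi}, this shows that
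\begin{equation}\label{That}
\widehat T_\ell=T_\ell-\sum_{j=1}^{n/2}g_j\,R_{\frac32}^{j-1}(p_2),
\qquad\text{where}\quad
g_j:=\frac{(-1)^{\frac n2}}{(2j-1)!}\left(\frac M\pi\right)^{j-1}\eta^{1-2M}D_{2j}.
\end{equation}
By Lemma \ref{philem}, each of these $g_j$ is an almost holomorphic modular form of weight $\frac12-2j$. By \eqref{Dn}, the form $g_{n/2}$ has no zeros.

To construct $g$, we apply the same argument to a function with a double pole. Let $\psi$ be the quotient $\varphi/D_2$ formed with $(2M+2,2)$ in place of $(m,n)$, that is,
\[
\psi(z;\tau):=-\frac{\eta(\tau)^{2M+8}}{2^{2M+2}\eta(2\tau)^{4M+4}}\cdot\frac{\vartheta\left(z+\frac12\right)^{2M+2}}{\vartheta(z)^2}.
\]
Eta quotients have at most linear exponential growth at the cusps, so $\psi\in\cJ_2$ by Lemma \ref{philem}. Since $\psi-P_2$ has no pole at $z=0$, Lemma \ref{thetadec} shows that
\[
g:=\co{\psi-P_2}_r=\co\psi_r-p_2
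\]
lies in $\cA_{\frac32}$. The function $\co\psi_r$ is holomorphic, so \eqref{p2} gives $\xi_{\frac32}(g)=\frac{\sqrt M}{4\pi}\vartheta_{M,r}(0;\tau)$. Hence $g$ is a harmonic weak Maass form with the stated shadow. Comparing \eqref{p2} with \eqref{gminus}, we find that $g^-=W_\ell-p_2$, and thus
\begin{equation}\label{gplus}
g^++W_\ell=\co\psi_r.
\end{equation}

Finally, we define
\begin{equation}\label{g0}
g_0:=\widehat T_\ell-\sum_{j=1}^{n/2}g_j\,R_{\frac32}^{j-1}(g)=T_\ell-\sum_{j=1}^{n/2}g_j\,R_{\frac32}^{j-1}\big(\co\psi_r\big),
\end{equation}
where the second equality comes from \eqref{That}. The first expression lies in $\cA_0$, and the second is a polynomial in $1/v$ with holomorphic coefficients. So $g_0$ is an almost holomorphic modular form of weight $0$. In view of \eqref{gplus}, the two expressions in \eqref{g0} give \eqref{main1} and \eqref{main2}.
\end{proof}

\begin{remark}
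By Lemma \ref{thetadec}, the functions $\widehat T_\ell$, $g$, and $g_0$ depend only on $\ell$ modulo $2M$. If $\ell'\equiv\ell\pmod{2M}$ and $|\ell'|\leq M$, then \eqref{main2} therefore gives
\begin{equation}\label{wall}
T_\ell-T_{\ell'}=\sum_{j=1}^{n/2}g_j\,R_{\frac32}^{j-1}(W_\ell).
\end{equation}
On the other hand, by (J1), replacing $r$ by $r+2M$ in $\co\varphi_r$ has the same effect as translating the path in \eqref{coeff} by $\tau$. So \eqref{wall} is the contribution of the finitely many poles of $\varphi$ between two such paths. These are the additional terms of \cite[\S3.2]{BF}.
\end{remark}

\section{Examples}\label{examplesec}

We work out the coefficients $g_j$ in the two cases that also serve as examples in \cite{BF}, and we compare \eqref{wall} with the product \eqref{genfn}.

\medskip\noindent\textbf{Example 1: $n=2$.}
Here $\psi=\varphi/D_2$, so $g_0=0$ and
\[
T_\ell=2^m\frac{\eta(2\tau)^{2m}}{\eta(\tau)^{2m+3}}\left(g^++W_\ell\right).
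\]
For $|\ell|\leq M$ this is an eta quotient times a mock modular form of weight $\frac32$. If $m=4$, then $W_2=q^{-\frac14}$, and expanding \eqref{genfn} gives
\[
T_0=q^{-\frac1{24}}(1+35q+\cdots),\qquad T_2=q^{-\frac1{24}}(17+211q+\cdots).
\]
This agrees with \eqref{wall}, which reads
\[
T_2-T_0=16q^{-\frac14}\frac{\eta(2\tau)^8}{\eta(\tau)^{11}}=q^{-\frac1{24}}(16+176q+\cdots).
\]

\medskip\noindent\textbf{Example 2: $n=4$.}
Let $E_2(\tau):=1-24\sum_{k\geq1}\frac{kq^k}{1-q^k}$. The product for $\vartheta$ gives
\begin{align*}
\frac{\vartheta(z)}{z\vartheta'(0)}&=1+\frac{E_2(\tau)}{24}(2\pi iz)^2+O\big(z^4\big),\\
\frac{\vartheta\left(z+\frac12\right)}{\vartheta\left(\frac12\right)}&=1+\frac{4E_2(2\tau)-E_2(\tau)}{24}(2\pi iz)^2+O\big(z^4\big).
\end{align*}
With $H:=2^m\eta(2\tau)^{2m}/\eta(\tau)^{2m+7}$, we obtain from \eqref{Laurent} and \eqref{That} that
\[
g_1=\left(\frac m6E_2(2\tau)-\frac{m+4}{24}E_2(\tau)-\frac{m-4}{8\pi v}\right)H,\qquad g_2=\frac{m-4}{12\pi}H.
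\]
If $m=6$, then \eqref{genfn} gives $T_0=q^{-\frac1{24}}(1+99q+\cdots)$ and $T_2=q^{-\frac1{24}}(49+1651q+\cdots)$. This again agrees with \eqref{wall}, in which the multiples of $1/v$ cancel and leave
\[
T_2-T_0=q^{-\frac14}\left(E_2(2\tau)-\frac5{12}E_2(\tau)+\frac16\right)H=q^{-\frac1{24}}(48+1552q+\cdots).
\]

\end{document}
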